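\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}{Definition}[section]
\newtheorem{examp}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title{A midpoint proof that symmetric infinitesimal flexes extend to finite flexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of B. Schulze's theorem that a bar and joint framework which is generic subject to its symmetry, and which has a fully symmetric infinitesimal flex, has a finite flex preserving this symmetry. The flex is written down as a power series solving one quadratic equation. A dimension count at the midpoint of the initial and the displaced configuration then shows that the bar lengths do not change. No constant rank theorem, implicit function theorem, curve selection or representation theory is used. The argument also gives the versions of the theorem for regular points and for affine subspaces, and it does not require the joints to span the ambient space.
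\end{abstract}

\section{Introduction}

When a bar and joint framework moves without changing the lengths of its bars, the initial velocities of its joints satisfy a system of linear equations. A solution of this system need not come from an actual motion. L. Asimow and B. Roth \cite{AR} showed that the linear system does decide flexibility wherever its rank is locally maximal.

Symmetry can force the rank to drop, and so a separate result is needed for symmetric frameworks. Following observations of R. Kangwai, S. Guest and P. Fowler \cite{KG,GF}, B. Schulze \cite{S} proved that if a framework is generic among the frameworks with the same symmetry, then a fully symmetric infinitesimal flex guarantees a symmetry-preserving finite flex. This theorem is what allows finite flexes to be detected from the orbit rigidity matrix \cite{SW}. It has been adapted to other constraint systems \cite{OS} and is used in the study of symmetric global rigidity \cite{CKST}.

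The proof in \cite{S} block-diagonalizes the rigidity matrix, shows that two level sets are manifolds, compares their dimensions, and obtains a path from the curve selection argument of \cite{AR}. The shortest alternative known to us applies the constant rank theorem to the edge function and then takes a curve in the resulting manifold with a prescribed tangent. For this approach to regular frameworks, see \cite{D} and \cite[Section 4]{AH}. It avoids curve selection, but it leaves the existence of the motion to the constant rank theorem, and hence to the inverse function theorem.

In this paper we construct the motion directly, using the fact that the constraints are quadratic. Given an infinitesimal motion $u$ at $p$, we solve
\[
y+y*y=tu
\]
by a power series in $t$, where $*$ is a bilinear product made from the rigidity matrix. The linear map $v\mapsto v+y*v$ is injective, and it sends infinitesimal motions at the midpoint $p+\frac12y$ to infinitesimal motions at $p$. By a dimension count, it reaches all of them. Since it sends $y$ to $tu$, the vector $y$ is an infinitesimal motion at the midpoint, and this says exactly that $p$ and $p+y$ have the same bar lengths. Only linear algebra and the multiplication of absolutely convergent series are needed. The resulting flex is analytic and starts in the direction of $u$.

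The ingredients have earlier sources. The midpoint identity is the classical `averaging' of frameworks \cite[Section 2.6]{I}, which is known to give a quick proof that infinitesimal rigidity implies rigidity (see \cite{CW}). The recursion for the series has the form of Kuranishi's in deformation theory \cite{K}. For frameworks, the closest work is that of V. Alexandrov \cite{A}, who solves the equations of a flex order by order under a different hypothesis and obtains convergence from Artin's approximation theorem. Comparing the kernels of nearby matrices by means of a generalized inverse is also a standard device (see \cite{BG} for background). Our contribution is to make this comparison at the midpoint, so that one linear map both defines the path and shows that it is a motion.

Sections \ref{sec:rig} and \ref{sec:sym} fix the notation. All proofs are in Section \ref{sec:main}, and none of them depends on the works cited above. The main theorem is Corollary \ref{cor:main}. Section \ref{sec:ex} contains two examples. Numbered results of \cite{S} refer to its arXiv version.

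\section{Definitions and preliminaries on rigidity}
\label{sec:rig}

\subsection{Motions and flexes}

Let $G$ be a simple graph with vertices $1,\ldots,n$ and $m$ edges, and let $K_n$ be the complete graph on the same vertices. A \emph{configuration} is a vector $p=(p_1,\ldots,p_n)\in\RR^{dn}$ with $p_i\in\RR^d$. The pair $(G,p)$ is a \emph{framework} if adjacent vertices receive distinct points. The \emph{edge function} $f_G:\RR^{dn}\to\RR^m$ has the coordinate $\|p_i-p_j\|^2$ for each edge $\{i,j\}$. Two configurations $p$ and $q$ are \emph{congruent} if $f_{K_n}(p)=f_{K_n}(q)$.

\begin{defin}
\emph{A \emph{flex} of $(G,p)$ is a differentiable path $x:[0,1]\to\RR^{dn}$ with $x(0)=p$ such that, for every $t\in(0,1]$, we have $f_G(x(t))=f_G(p)$ and $x(t)$ is not congruent to $p$.}
\end{defin}

\subsection{Infinitesimal motions}

For $q\in\RR^{dn}$, the \emph{rigidity matrix} $\R(q)=\R(G,q)$ is the $m\times dn$ matrix given by
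\[
\big(\R(q)v\big)_{\{i,j\}}=(q_i-q_j)\cdot(v_i-v_j).
\]
It is half the Jacobian matrix of $f_G$ at $q$, and it depends linearly on $q$. Applying $\|a+b\|^2-\|a\|^2=2(a+\frac12b)\cdot b$ to each edge gives the \emph{midpoint identity}
\begin{equation}\label{mid}
f_G(p+y)-f_G(p)=2\,\R\big(p+\tfrac12y\big)\,y .
\end{equation}

\begin{defin}
\emph{An \emph{infinitesimal motion} of $(G,p)$ is a vector $u\in\ker\R(p)$. It is an \emph{infinitesimal rigid motion} if $u_i=\Omega p_i+b$ for all $i$, for some skew-symmetric matrix $\Omega$ and some $b\in\RR^d$. Otherwise it is an \emph{infinitesimal flex}.}
\end{defin}

\subsection{Regular points}

For a linear subspace $L$ of $\RR^{dn}$, we write
\[
N_L(q)=L\cap\ker\R(q).
\]
A non-zero minor of a matrix stays non-zero under small perturbations, so
\begin{equation}\label{semi}
\dim N_L(q)\le\dim N_L(p)\quad\textrm{for all $q$ sufficiently close to $p$.}
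\end{equation}

\begin{defin}
\emph{We call $p$ a \emph{regular point of $G$ in $p+L$} if $\dim N_L(q)\ge\dim N_L(p)$ for all $q\in p+L$ sufficiently close to $p$.}
\end{defin}

Equivalently, the Jacobian of the restriction of $f_G$ to $p+L$ has locally maximal rank at $p$. This is the definition used in \cite{S}.

\section{Frameworks with symmetry}
\label{sec:sym}

\subsection{The space of symmetric configurations}

Let $S$ be a group of orthogonal transformations of $\RR^d$, and let $\Phi:S\to\mathrm{Aut}(G)$ be a homomorphism. Each $g\in S$ defines an orthogonal transformation $H(g)$ of $\RR^{dn}$ by $(H(g)v)_{\Phi(g)(i)}=gv_i$. Put
\[
U=\{v\in\RR^{dn}\,|\,H(g)v=v\textrm{ for all }g\in S\}.
\]
This is the space denoted by both $U$ and $V_e^{(I_1)}$ in \cite{S}.

\begin{defin}
\emph{A framework $(G,p)$ is \emph{$(S,\Phi)$-symmetric} if $p\in U$. An infinitesimal motion is \emph{fully $(S,\Phi)$-symmetric} if it lies in $U$. A flex is \emph{$(S,\Phi)$-symmetry-preserving} if its whole path lies in $U$.}
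\end{defin}

Since $g$ preserves inner products, we have for $q\in U$, $v\in\RR^{dn}$ and every edge $e$
\begin{equation}\label{equiv}
\big(\R(q)H(g)v\big)_{\Phi(g)(e)}=\big(\R(q)v\big)_e .
\end{equation}

\subsection{Symmetry-generic configurations}

\begin{defin}
\emph{\cite{S} A configuration $p\in U$ is \emph{$(S,\Phi)$-generic} if every minor of $\R(K_n,q)$ that vanishes at $q=p$ vanishes for all $q\in U$.}
\end{defin}

The rows of $\R(G,q)$ are among those of $\R(K_n,q)$. So if $p$ is $(S,\Phi)$-generic, then
\begin{equation}\label{gen}
\dim\ker\R(q)\ge\dim\ker\R(p)\quad\textrm{for all }q\in U.
\end{equation}
This is the only consequence of genericity that we use.

\section{Construction of symmetric flexes}
\label{sec:main}

We first work in an arbitrary linear subspace $L$ of $\RR^{dn}$, and set $L=U$ afterwards. The following lemma is the core of the proof.

\begin{lemma}\label{lem:motion}
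Let $p$ be a regular point of $G$ in $p+L$, and let $u\in N_L(p)$. Then there is an analytic path $x(t)$ in $p+L$, defined for $t$ near $0$, with $x(0)=p$, $x'(0)=u$ and $f_G(x(t))=f_G(p)$.
\end{lemma}

\emph{Proof.} Choose a linear map $J:\RR^m\to L$ with $\R(p)Jz=z$ for all $z\in\R(p)L$. Define a bilinear product on $L$ by
\[
a*b=\tfrac12\,J\,\R(a)\,b,
\]
and choose $c>0$ with $\|a*b\|\le c\|a\|\|b\|$ for all $a,b\in L$. Put
\begin{equation}\label{series}
y=y(t)=\sum_{k\ge1}y_kt^k,\qquad y_1=u,\qquad y_k=-\sum_{i=1}^{k-1}y_i*y_{k-i}\quad(k\ge2).
\end{equation}
Suppose that $r=|t|\|u\|\le\frac1{4c}$. The sums $s_k=\sum_{i=1}^k\|y_i\||t|^i$ satisfy $s_1=r$ and $s_{k+1}\le r+cs_k^2$, so $s_k\le2r$ by induction. Hence the series converges absolutely, $\|y\|\le\frac1{2c}$, and multiplying out gives
\begin{equation}\label{quad}
y+y*y=tu .
\end{equation}

Let $q=p+\frac12y$, and define $T:L\to L$ by $Tv=v+y*v$. This linear map is injective, because $\|y*v\|\le\frac12\|v\|$. If $v\in N_L(q)$, then $\frac12\R(y)v=-\R(p)v$, and so
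\[
Tv=v-J\R(p)v\in N_L(p).
\]
Thus $T$ maps $N_L(q)$ injectively into $N_L(p)$. For small $t$, regularity gives $\dim N_L(q)\ge\dim N_L(p)$, and therefore $N_L(q)=T^{-1}\big(N_L(p)\big)$. By (\ref{quad}) we have $Ty=tu\in N_L(p)$, so $y\in N_L(q)$. By (\ref{mid}), this means that $f_G(p+y)=f_G(p)$. Take $x(t)=p+y(t)$. $\square$

\medskip
Next we check that the framework really changes its shape along this path.

\begin{lemma}\label{lem:shape}
Let $x$ be a differentiable path with $x(0)=p$ and $x'(0)=u$. If $x(t_k)$ is congruent to $p$ for a sequence of non-zero $t_k\to0$, then $u$ is an infinitesimal rigid motion.
\end{lemma}

\emph{Proof.} Subtracting $x_1(t)$ from every $x_i(t)$, we may assume that $x_1(t)=0$. Congruence then gives $x_i(t_k)\cdot x_j(t_k)=p_i\cdot p_j$ for all $i,j$, and hence
\[
p_i\cdot u_j+u_i\cdot p_j=0 .
\]
It also gives $\|\sum_i\lambda_ix_i(t_k)\|=\|\sum_i\lambda_ip_i\|$ for all scalars $\lambda_i$. So each linear relation among the $p_i$ holds among the $x_i(t_k)$, and hence among the $u_i$. Thus $p_i\mapsto u_i$ defines a linear map $A$ from the span $W$ of the $p_i$ to $\RR^d$, and $w\cdot Aw'=-Aw\cdot w'$ for $w,w'\in W$. In an orthonormal basis of $\RR^d$ that begins with a basis of $W$, the top square block of $A$ is therefore skew-symmetric. So $A$ can be completed to a skew-symmetric $d\times d$ matrix $\Omega$, and $u_i=\Omega p_i$. $\square$

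\begin{theorem}\label{thm:flex}
Let $(G,p)$ be a framework such that $p$ is a regular point of $G$ in $p+L$. If $u\in L$ is an infinitesimal flex of $(G,p)$, then $(G,p)$ has an analytic flex in $p+L$ whose initial velocity is a positive multiple of $u$.
\end{theorem}

\emph{Proof.} Let $x$ be the path from Lemma \ref{lem:motion}. By Lemma \ref{lem:shape}, $x(t)$ is not congruent to $p$ for any sufficiently small $t>0$. So $t\mapsto x(\varepsilon t)$ is a flex for small $\varepsilon>0$. $\square$

\medskip
Taking $L=U$ gives Theorem 4.3 of \cite{S}, and taking for $L$ any other isotypic component of $H$ gives Theorem 4.5 of \cite{S}. Both of those theorems also assume that the joints span $\RR^d$ and that $p$ is a regular point of $K_n$. Neither assumption is needed here.

It remains to pass from generic points to regular points. We use the idea of \cite[Theorem 4.7]{S}, applied to kernels, where it is enough to split $\RR^{dn}$ into $U$ and $U^\perp$.

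\begin{lemma}\label{lem:gen}
If $p$ is $(S,\Phi)$-generic, then $p$ is a regular point of $G$ in $U$.
\end{lemma}

\emph{Proof.} Let $q\in U$. By (\ref{equiv}), each orthogonal map $H(g)$ preserves $\ker\R(q)$, and so it commutes with the orthogonal projection $P$ onto $\ker\R(q)$. Hence $P$ preserves $U$. Being self-adjoint, it also preserves $U^\perp$. It follows that
\[
\dim N_U(q)=\dim\ker\R(q)-\dim N_{U^\perp}(q).
\]
For $q\in U$ near $p$, the right-hand side is at least its value at $p$, by (\ref{gen}) and (\ref{semi}). $\square$

\begin{cor}[Schulze {\cite[Corollary 4.8]{S}}]\label{cor:main}
Let $(G,p)$ be an $(S,\Phi)$-symmetric framework with $p$ $(S,\Phi)$-generic. If $(G,p)$ has a fully $(S,\Phi)$-symmetric infinitesimal flex, then it has an $(S,\Phi)$-symmetry-preserving flex, which can be chosen to be analytic.
\end{cor}

\emph{Proof.} Combine Lemma \ref{lem:gen} with Theorem \ref{thm:flex} for $L=U$. $\square$

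\medskip
This completes the proof of the main theorem. The other flexibility criteria of \cite{S} follow quickly.

Let $Z\subseteq\RR^m$ be the space of vectors that are constant on each orbit of edges. By (\ref{equiv}), $\R(q)U\subseteq Z$ for all $q\in U$. The fully symmetric block of the rigidity matrix in \cite{S} represents the map $\R(p):U\to Z$, so its rows are independent precisely when $\R(p)U=Z$.

\begin{cor}[{\cite[Corollary 4.9]{S}}]\label{cor:indep}
The conclusion of Corollary \ref{cor:main} remains true if genericity is replaced by the condition $\R(p)U=Z$.
\end{cor}

\emph{Proof.} For $q\in U$ we have $\dim N_U(q)\ge\dim U-\dim Z=\dim N_U(p)$. So $p$ is a regular point of $G$ in $U$, and Theorem \ref{thm:flex} applies. $\square$

\begin{cor}[{\cite[Theorems 4.2 and 4.4]{S}}]\label{cor:rank}
Let $(G,p)$ be a framework such that $p$ is a regular point of both $G$ and $K_n$ in $p+L$. Then $(G,p)$ has a flex in $p+L$ if $\R(G,p)|_L$ has smaller rank than $\R(K_n,p)|_L$. Otherwise the two ranks are equal, and there is no such flex.
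\end{cor}

\emph{Proof.} Put $N'_L(q)=L\cap\ker\R(K_n,q)$, so that $N'_L(q)\subseteq N_L(q)$ for all $q$. Infinitesimal rigid motions lie in $\ker\R(K_n,p)$. So any vector in $N_L(p)\setminus N'_L(p)$ is an infinitesimal flex, and if there is one, then Theorem \ref{thm:flex} applies.

Otherwise $N_L(p)=N'_L(p)$. For $q\in p+L$ near $p$, inequality (\ref{semi}) and regularity for $K_n$ give
\[
\dim N_L(q)\le\dim N_L(p)=\dim N'_L(p)\le\dim N'_L(q),
\]
so $N_L(q)=N'_L(q)$. If $y\in L$ is small and $f_G(p+y)=f_G(p)$, then (\ref{mid}) gives $y\in N_L(p+\frac12y)=N'_L(p+\frac12y)$. By (\ref{mid}) for $K_n$, the configuration $p+y$ is congruent to $p$. Hence there is no flex in $p+L$. $\square$

\begin{remark}
\emph{The proof of Lemma \ref{lem:motion} also bounds the range of the motion from below. A minor that vanishes on a non-empty open subset of $p+L$ vanishes on all of $p+L$. So at a regular point, $\dim N_L(q)\ge\dim N_L(p)$ holds for every $q\in p+L$, and the proof is valid whenever $|t|\|u\|\le\frac1{4c}$. Suppose that $\R(p)|_L\neq0$, let $\sigma$ be its least positive singular value, and let $J$ be its Moore--Penrose inverse, of norm $1/\sigma$. Since
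\[
\|\R(a)b\|^2\le2\|a\|^2\sum_{i<j}\|b_i-b_j\|^2\le2n\|a\|^2\|b\|^2,
\]
we may take $c=\sqrt{2n}/(2\sigma)$. Thus, for a unit vector $u$, the series (\ref{series}) preserves all bar lengths for $|t|\le\sigma/\sqrt{8n}$. The values of $J$ are orthogonal to $N_L(p)$, so (\ref{quad}) also gives $\|x(t)-p\|\ge|t|$ on this interval.}
\end{remark}

\section{Examples}
\label{sec:ex}

In our first example, the series can be summed explicitly.

\begin{examp}
\emph{Let $G$ have the two edges $\{1,3\}$ and $\{2,3\}$, and let $s$ be the reflection in the second coordinate axis of $\RR^2$. Let $L$ consist of the mirror-symmetric configurations $(a,sa,0)$, and identify such a configuration with $a\in\RR^2$. Then $\R(a)b=(a\cdot b,\,a\cdot b)$. This map has rank at most $1$, so $p=(1,0)$ is a regular point of $G$ in $L$. The vector $u=(0,1)$ is an infinitesimal flex. With $J(z_1,z_2)=(z_1,0)$, we have $a*b=(\frac12a\cdot b,\,0)$, and (\ref{series}) gives
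\[
x(t)=\big(1-\tfrac12t^2-\tfrac18t^4-\cdots,\;t\big)=\big(\sqrt{1-t^2},\;t\big).
\]
This is the symmetric folding of a straight hinge. The three joints start on a line, so this example uses the absence of a spanning hypothesis in Theorem \ref{thm:flex}.}
\end{examp}

The second example is the application to the Bricard octahedra \cite{B} given in \cite{S}.

\begin{examp}
\emph{Let $G$ be the graph of the octahedron, with non-adjacent pairs $\{1,3\}$, $\{2,4\}$ and $\{5,6\}$, and let $S=\{Id,g\}$ act on $\RR^3$. Let $(G,p)$ be an $(S,\Phi)$-generic framework whose joints affinely span $\RR^3$. An infinitesimal rigid motion $u_i=\Omega p_i+b$ then lies in $U$ if and only if $g\Omega=\Omega g$ and $gb=b$.}

\emph{If $g$ is a half-turn and $\Phi(g)=(1\,3)(2\,4)(5\,6)$, then $\dim U=9$ and there are $6$ orbits of edges. So $\dim N_U(p)\ge3$, while the infinitesimal rigid motions in $U$ form a space of dimension $2$.}

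\emph{If $g$ is a reflection and $\Phi(g)=(1\,3)(5\,6)$, then $\dim U=10$ and there are again $6$ orbits of edges. So $\dim N_U(p)\ge4$, while the infinitesimal rigid motions in $U$ form a space of dimension $3$.}

\emph{In both cases there is a fully symmetric infinitesimal flex $u$. Corollary \ref{cor:main} gives a symmetry-preserving flex, and (\ref{series}) computes its Taylor coefficients from $u$.}
\end{examp}

\begin{thebibliography}{99}

\bibitem{AH} M. Adrian-Himmelmann, \emph{Intrinsic rigidity of bar-and-joint frameworks on Riemannian manifolds}, arXiv:2610.17004 (2026).

\bibitem{A} V. Alexandrov, \emph{Implicit function theorem for systems of polynomial equations with vanishing Jacobian and its application to flexible polyhedra and frameworks}, arXiv:math/0006126 (2000).

\bibitem{AR} L. Asimow and B. Roth, \emph{The rigidity of graphs}, Trans. Amer. Math. Soc. \textbf{245} (1978), 279--289.

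\bibitem{BG} A. Ben-Israel and T.N.E. Greville, \emph{Generalized Inverses: Theory and Applications}, 2nd ed., Springer, 2003.

\bibitem{B} R. Bricard, \emph{M\'emoire sur la th\'eorie de l'octa\`edre articul\'e}, J. Math. Pures Appl. (5) \textbf{3} (1897), 113--148.

\bibitem{CW} R. Connelly and W. Whiteley, \emph{Second-order rigidity and prestress stability for tensegrity frameworks}, SIAM J. Discrete Math. \textbf{9} (1996), 453--491.

\bibitem{CKST} J. Cruickshank, Cs. Kir\'aly, B. Schulze and S. Tanigawa, \emph{On unique realisations of graphs under symmetry constraints}, arXiv:2611.32559 (2026).

\bibitem{D} S. Dewar, \emph{Equivalence of continuous, local and infinitesimal rigidity in normed spaces}, arXiv:1809.01871 (2018).

\bibitem{GF} S.D. Guest and P.W. Fowler, \emph{Symmetry conditions and finite mechanisms}, J. Mech. Mater. Struct. \textbf{2} (2007), 293--301.

\bibitem{I} I. Izmestiev, \emph{Statics and kinematics of frameworks in Euclidean and non-Euclidean geometry}, arXiv:1707.02172 (2017).

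\bibitem{KG} R.D. Kangwai and S.D. Guest, \emph{Detection of finite mechanisms in symmetric structures}, Internat. J. Solids Structures \textbf{36} (1999), 5507--5527.

\bibitem{K} M. Kuranishi, \emph{New proof for the existence of locally complete families of complex structures}, in: Proceedings of the Conference on Complex Analysis (Minneapolis, 1964), Springer, 1965, 142--154.

\bibitem{OS} J. Owen and B. Schulze, \emph{Mobility of geometric constraint systems with extrusion symmetry}, arXiv:2304.12740 (2023).

\bibitem{S} B. Schulze, \emph{Symmetry as a sufficient condition for a finite flex}, SIAM J. Discrete Math. \textbf{24} (2010), 1291--1312; arXiv:0911.2424.

\bibitem{SW} B. Schulze and W. Whiteley, \emph{The orbit rigidity matrix of a symmetric framework}, arXiv:1006.0788 (2010).

\end{thebibliography}

\end{document}
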